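\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rank}{\operatorname{rank}}

\title{A Short Proof of the Self-Orthogonality of Codes from Generalized Hadamard Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dougherty, Rif\`a and Villanueva showed that the rows of a normalized generalized Hadamard
matrix $H(q,\lambda)$ over $\F_q$ span a self-orthogonal code whenever $q>3$, or $q=3$ and
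$3\mid\lambda$. A proof of a few lines is given for this theorem. It is carried out inside
$\F_q$, is the same in every characteristic, and uses only two coefficients of
$(t^q-t)^\lambda$ and one quadratic identity. The same computation shows that, in the excluded
ternary case, the code is never self-orthogonal and has rank exactly $3\lambda-1$.
\end{abstract}

\section{Introduction}

Throughout, $q$ is a power of a prime $p$, $\F_q$ is the field of order $q$, $\lambda$ is a
positive integer and $n=q\lambda$. By a {\it code} we mean any nonempty set
$C\subseteq\F_q^n$, linear or not. We write $\cR(C)$ for its {\it linear span} over $\F_q$ and
$\rank(C)$ for the dimension of $\cR(C)$. The {\it Euclidean inner product} on $\F_q^n$ is
$[\vv,\vw]=\sum_{i=1}^n v_iw_i$, and $C$ is {\it self-orthogonal} when $[\vv,\vw]=0$ for all
$\vv,\vw\in C$. The symbols $\zero$ and $\one$ stand for $(0,\ldots,0)$ and $(1,\ldots,1)$.

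\medskip
Call a vector of $\F_q^n$ {\it balanced} if each element of $\F_q$ occurs in exactly $\lambda$
of its coordinates. A {\it generalized Hadamard} (GH) {\it matrix} $H=H(q,\lambda)$ is an
$n\times n$ matrix over $\F_q$ in which the difference of any two rows in different positions is
balanced. It is {\it normalized} if its first row and its first column are zero. As in
\cite{DRV}, two codes are attached to a normalized GH matrix $H$: the set $F_H$ of its rows, and
the {\it GH code} $C_H=\{\vv+\alpha\one : \vv\in F_H,\ \alpha\in\F_q\}$.

\medskip
For $q=2$, it is classical that $\cR(F_H)$ is self-orthogonal when $4\mid\lambda$
\cite{AssKey}. For $q=\lambda=4$, self-orthogonality was found by computer in \cite{Harada}.
The general result, for $q>3$ and for $q=3$ with $3\mid\lambda$, is the main theorem of
Dougherty, Rif\`a and Villanueva \cite[Theorem IV.9]{DRV}. When $\lambda=1$, the orthogonality
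of two distinct nonzero rows says that $\sum_{x\in\F_q}xf(x)=0$ for a permutation $f$ of $\F_q$
such that $f(x)-x$ is also a permutation. This is equivalent to the bound $q-3$ on the reduced
degree of such a map, which is due to Niederreiter and Robinson \cite{NR} for odd $q>3$ and to
Wan \cite{Wan} for even $q>3$; see also \cite{AW}.

Here we give a shorter proof of the theorem of \cite{DRV}, under the same hypotheses. The only
property of finite fields that it needs is $\prod_{\alpha\in\F_q}(t-\alpha)=t^q-t$.
Section~\ref{sec:so} contains the whole proof, together with a comparison with the earlier one.
Section~\ref{sec:rank}, on which that proof does not depend, draws the consequences for the rank
and treats the excluded parameters. Section~\ref{sec:conclusion} closes with a summary and a
question.

\section{Self-orthogonality of GH codes}
\label{sec:so}

In \cite{DRV}, the inner product is recovered from sums of squares. This yields only
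$2[\vv,\vw]$, which carries no information when $p=2$. For that reason, the entries are lifted
there to an extension ring of $\Z_{2p}$, and the sum of the squares of the lifted elements is
evaluated in two separate lemmas, one for $p=2$ and one for odd $p$.

In this section, we replace the sum of squares by the second elementary symmetric function, so
that the factor $2$ never appears. For $\vx\in\F_q^n$, put
$$
s_1(\vx)=\sum_{i}x_i, \qquad s_2(\vx)=\sum_{i<j}x_ix_j .
$$
The use of these two functions in characteristic $2$ is not ours. Quebbemann \cite{Que}
introduced the linear codes on which both vanish, and Nebe, Quebbemann, Rains and Sloane
\cite[Section 2]{NQRS} deduce the self-orthogonality of such codes from
Equation~(\ref{eq:polar}) below, written for a sum of two vectors. Reading symmetric functions
from $t^q-t$ is also a standard device, familiar from \cite{Redei} and used for $s_1$ in
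\cite[Lemma IV.1]{DRV}. What we add is the observation that the two devices together prove the
theorem, even though $F_H$ need not be linear.

\begin{lemm}\label{lemm:balanced}
Let $q>3$, or $q=3$ and $3\mid\lambda$. If $\vx\in\F_q^n$ is balanced or zero, then
$s_1(\vx)=s_2(\vx)=0$.
\end{lemm}

\begin{IEEEproof}
This is clear for $\vx=\zero$. If $\vx$ is balanced, then
\begin{equation}\label{eq:coeff}
t^n-s_1(\vx)\,t^{n-1}+s_2(\vx)\,t^{n-2}-\cdots
=\prod_{i=1}^n(t-x_i)=(t^q-t)^\lambda=t^n-\lambda\,t^{\,n-(q-1)}+\cdots,
\end{equation}
where the omitted terms have lower degree. On the right, the terms of degrees $n-1$ and $n-2$
are absent: either $q-1>2$, or $q-1=2$ and $\lambda=0$ in $\F_3$.
\end{IEEEproof}

\begin{theo}\label{theo:main}
Let $H(q,\lambda)$ be a normalized GH matrix over $\F_q$, where $q>3$, or $q=3$ and
$3\mid\lambda$. Then $\cR(F_H)$ is self-orthogonal.
\end{theo}

\begin{IEEEproof}
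For any $\vv,\vw\in\F_q^n$, expanding the products $(v_i-w_i)(v_j-w_j)$ gives
\begin{equation}\label{eq:polar}
s_2(\vv-\vw)=s_2(\vv)+s_2(\vw)-\sum_{i\neq j}v_iw_j
=s_2(\vv)+s_2(\vw)-s_1(\vv)s_1(\vw)+[\vv,\vw].
\end{equation}
Take $\vv,\vw\in F_H$, possibly equal. Since $\zero\in F_H$, each of $\vv$, $\vw$ and $\vv-\vw$
is a difference of two rows, so it is balanced or zero. By Lemma~\ref{lemm:balanced},
Equation~(\ref{eq:polar}) reduces to $0=[\vv,\vw]$. By bilinearity, the inner product vanishes
on all of $\cR(F_H)$.
\end{IEEEproof}

\medskip
For odd $q$, the argument with squares can also be written in a few lines without leaving
$\F_q$. The saving therefore lies in characteristic $2$, where the auxiliary ring, the choice of
representatives and the computation modulo $4$ all disappear, and in having a single argument
for both parities. The next example shows what $s_2$ detects and the sum of squares misses.

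\begin{ex}
Over $\F_4$, let $\vv=(1,1,0,0)$ and $\vw=(1,0,1,0)$. Both $s_1$ and the sum of squares vanish
on $\vv$, $\vw$ and $\vv-\vw$, and yet $[\vv,\vw]=1$. On the other hand, $s_2$ takes the value
$1$ on all three vectors, and Equation~(\ref{eq:polar}) reads $1=1+1-0+[\vv,\vw]$.
\end{ex}

\section{Rank of GH codes}
\label{sec:rank}

In \cite{DRV}, the bound $\rank(C_H)\leq\lfloor n/2\rfloor$ was derived under the hypotheses of
Theorem~\ref{theo:main}. For the remaining ternary matrices, the bound $\rank(C_H)\leq n-1$ was
given and seen to be attained for $\lambda\in\{1,2,4\}$. For $q=2$, the rank is known to be
$n-1$ when $\lambda\equiv2\pmod4$ \cite{AssKey}. In this section, we obtain all these facts from
Equations~(\ref{eq:coeff}) and~(\ref{eq:polar}), and we show that the ternary examples are
instances of a general rule.

\medskip
From now on, $\lambda$ is assumed to be even if $q=2$. This leaves out only the matrix of order
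$2$, since a larger binary Hadamard matrix has order divisible by $4$. Define $c\in\F_q$ by
$$
c=0 \ \text{ if } q>3, \qquad c=-\lambda \ \text{ if } q=3, \qquad
c=\lambda/2 \ \text{ if } q=2,
$$
where the integers $-\lambda$ and $\lambda/2$ are reduced modulo $p$. Let $I$ and $J$ be the
identity matrix and the all-one matrix of order $n-1$.

\begin{lemm}\label{lemm:gram}
Let $H(q,\lambda)$ be a normalized GH matrix over $\F_q$, and let $M$ be the matrix formed by
its $n-1$ nonzero rows. Then every row of $H$ is orthogonal to $\one$, and $MM^T=-c(I+J)$.
\end{lemm}

\begin{IEEEproof}
Every balanced vector $\vx$ has $s_1(\vx)=0$ and $s_2(\vx)=c$. For $q>2$, this is read from
Equation~(\ref{eq:coeff}), which holds for all $q$ and $\lambda$. For $q=2$, the vector has
$\lambda$ ones, so $s_1(\vx)=\lambda=0$ and
$s_2(\vx)=\binom{\lambda}{2}=(\lambda/2)(\lambda-1)=c$ in $\F_2$. The first claim follows,
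because $[\vx,\one]=s_1(\vx)$. For rows $\vv,\vw$ of $M$, Equation~(\ref{eq:polar}) gives
$c=2c+[\vv,\vw]$ if $\vv\neq\vw$, and $0=2c+[\vv,\vw]$ if $\vv=\vw$. Thus $MM^T$ has entries
$-2c$ on the diagonal and $-c$ elsewhere.
\end{IEEEproof}

\begin{prop}\label{prop:rank}
Let $H(q,\lambda)$ be a normalized GH matrix over $\F_q$.
\begin{enumerate}
\item[(i)] If $q>3$, or $q=3$ and $3\mid\lambda$, or $q=2$ and $4\mid\lambda$, then $\cR(C_H)$
is self-orthogonal and $\rank(C_H)\leq\lfloor n/2\rfloor$.
\item[(ii)] If $q=3$ and $3\nmid\lambda$, or $q=2$ and $\lambda\equiv2\pmod4$, then $\cR(F_H)$
is not self-orthogonal and $\rank(C_H)=n-1$.
\end{enumerate}
\end{prop}

\begin{IEEEproof}
The code $\cR(C_H)$ is spanned by $F_H$ and $\one$. It is orthogonal to $\one$, by
Lemma~\ref{lemm:gram} and because $[\one,\one]=n=0$ in $\F_q$.

In case (i), $c=0$, so $MM^T=0$ and $\cR(C_H)$ is self-orthogonal. Being contained in its
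orthogonal code, it satisfies $\rank(C_H)\leq n-\rank(C_H)$.

In case (ii), $c\neq0$ and $n\geq3$, so $MM^T$ has a nonzero entry off the diagonal and
$\cR(F_H)$ is not self-orthogonal. Since $I=(I+J)-J$ and $J$ has rank $1$, we have
$\rank(F_H)\geq\rank(MM^T)=\rank(I+J)\geq n-2$. All vectors of $\cR(F_H)$ begin with $0$, so
$\one\notin\cR(F_H)$ and $\rank(C_H)\geq n-1$. Equality holds because $\cR(C_H)$ is orthogonal
to $\one$.
\end{IEEEproof}

\begin{ex}
For $H(3,1)$, $H(3,2)$ and $H(3,4)$, Proposition~\ref{prop:rank} gives $\rank(C_H)=2$, $5$ and
$11$, respectively. These are the values found one by one in \cite[Example IV.5]{DRV}.
\end{ex}

\section{Conclusions}
\label{sec:conclusion}

The self-orthogonality theorem for GH codes follows from the vanishing of the first two
elementary symmetric functions on the differences of rows, with no passage to a ring and no
distinction between even and odd characteristic. When the second function does not vanish, its
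value determines the rank, and this shows that the condition $3\mid\lambda$ in the ternary case
is necessary for every matrix. Equation~(\ref{eq:coeff}) also shows that all the elementary
symmetric functions of degrees $1,\ldots,q-2$ vanish on balanced vectors. It would be
interesting to know whether those of degree greater than $2$ impose further restrictions on the
rank when $q$ is large.

\end{document}
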